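# False-Name Manipulations in Weighted Voting Games: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

A player in a weighted voting game can change her power by dividing her weight between two identities. Aziz, Bachrach, Elkind, and Paterson bounded this change for the Shapley–Shubik index and the normalized Banzhaf index, and gave NP-hardness results for deciding whether a split is beneficial.

We derive all of these bounds and hardness results from one elementary lemma. It assigns an integer score to each coalition for which the manipulator is pivotal, and expresses the change in both indices through the same scores. The bounds follow from the size of the scores, and hardness follows from their sign. A single reduction covers splitting, merging and annexation.

For the Banzhaf index, the argument also gives the exact worst-case gain and loss for every number of players, and repairs the published hardness proof for splitting.

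## 1. Introduction

When agents with unequal resources take a joint decision, they often do so by weighted voting, and they may share the proceeds according to a power index. An agent who can register under two names may then be able to increase her share without contributing anything more. A system designer needs to know how much such an agent can gain, and how easily she can recognize the opportunity.

These two questions are the subject of the main results of Aziz, Bachrach, Elkind, and Paterson (2011). Their bounds (Theorems 5–8) concern a split into two identities in an $n$-player game. The manipulator's Shapley–Shubik payoff is multiplied by a factor between $\frac{2}{n+1}$ and $\frac{2n}{n+1}$, and both ends are attained. Her Banzhaf payoff is multiplied by a factor between $\frac1n$ and $2$, and the upper end is asymptotically tight. Their hardness results (Theorems 11 and 12) say that the existence of a beneficial split is NP-hard to decide for either index, even if only a split into equal halves is allowed.

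The original proofs use a separate counting argument for each of the four bounds, and a separate reduction for each index. Each reduction evaluates the index before and after the split and compares the two expressions. We compute the effect of a split once, for an arbitrary game (Lemma 2). This has the following consequences:

- The four bounds and their tightness take a few lines (Theorems 3 and 4). Both Banzhaf bounds come out stronger than the original ones.
- One reduction, which evaluates no power index, proves both hardness results (Theorem 6). It also proves the hardness results of Aziz et al. for merging and annexation (Theorem 8).
- With a little more work, the largest possible Banzhaf loss can be found exactly. It is a factor of order $\sqrt n$ (Theorem 9), which closes a gap left by Aziz et al. Hardness of splitting and merging can also be raised from NP to PP for both indices (Theorem 10).

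The first two items use no outside result other than the NP-hardness of SUBSET SUM.

### 1.1 Related Work

The two indices are due to Shapley and Shubik (1954) and Banzhaf (1965). The paper of Aziz et al. (2011) builds on those of Bachrach and Elkind (2008) and Aziz and Paterson (2009). Our extremal games are taken from these papers, with a small adaptation in Theorem 9. So is the idea of a manipulator of weight 2 who is a dummy on "no"-instances.

The ingredients of Lemma 2 are classical, although we prove them all. Haller (1994) and Segal (2003) analyze collusion between two players through differences of the characteristic function, and our Shapley–Shubik formula is a version of their calculation. The invariance of the unnormalized Banzhaf value under merging two players goes back to Lehrer (1988), and is also used by Aziz et al. The total number of swings is expressed through coalition sizes by Dubey and Shapley (1979). Our contribution is to combine these facts so that one score governs both indices, and to obtain the bounds and the reduction from that score.

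### 1.2 Follow-up Work

Rey and Rothe (2014) prove that splitting and merging are PP-hard for the Shapley–Shubik index and the *probabilistic* Banzhaf index. They use a chain of reductions followed by explicit evaluation of the indices, and their PP-hardness results do not cover the normalized Banzhaf index. Lasisi and Allan (2017) give bounds for splits into more than two identities, and Gafni, Lavi, and Tennenholtz (2021) bound the total power of large players relative to their weight. We are not aware of an earlier common proof for the two indices, or of the Banzhaf statements in Section 7.

## 2. Preliminaries and Notation

We mostly keep the notation of Aziz et al. (2011).

### 2.1 Weighted Voting Games

A *weighted voting game* $G=[q;w_1,\dots,w_n]$ has players $N=\{1,\dots,n\}$ with positive weights, and a quota $q$ with $0<q\le w(N)$, where $w(S)=\sum_{i\in S}w_i$. The *value* $v(S)$ of a coalition $S$ is $1$ if $w(S)\ge q$, and $0$ otherwise. A coalition $S\subseteq N\setminus\{i\}$ is a *swing* of player $i$ if $v(S\cup\{i\})-v(S)=1$. A player without swings is a *dummy*. We assume $n\ge2$, since a lone player receives the whole payoff however she splits.

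### 2.2 Power Indices

Let $\eta_i(G)$ be the number of swings of $i$. The *Shapley–Shubik index* and the (normalized) *Banzhaf index* of $i$ are

$$\varphi_i(G)=\sum_{S\text{ a swing of }i}\frac{|S|!\,(n-1-|S|)!}{n!},\qquad \beta_i(G)=\frac{\eta_i(G)}{\sum_{j\in N}\eta_j(G)}.$$

The last denominator is positive because $v(\emptyset)=0$ and $v(N)=1$.

## 3. Weight-Splitting: A Formula

Suppose that player $n$ divides her weight between identities $n'$ and $n''$, producing a game $G'$. Let $M=\{1,\dots,m\}$, with $m=n-1$, be the set of the other players. Let $D$ be the set of swings of $n$ in $G$, and put $\eta=|D|$. Write $H$ and $H'$ for the sums of the swing counts of all players in $G$ and in $G'$. Before the split, the manipulator's payoffs are

$$\varphi=\sum_{S\in D}p(S)\quad\text{and}\quad\beta=\frac{\eta}{H},\qquad\text{where } p(S)=\frac{|S|!\,(m-|S|)!}{n!}.$$

After the split, they are $\varphi'=\varphi_{n'}(G')+\varphi_{n''}(G')$ and $\beta'=\beta_{n'}(G')+\beta_{n''}(G')$.

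For $S\subseteq M$, let $v_0(S)$, $v_1(S)$, $v_2(S)$, $v_{12}(S)$ be the values in $G'$ of $S$, $S\cup\{n'\}$, $S\cup\{n''\}$, $S\cup\{n',n''\}$, respectively. Thus $v_0(S)$ and $v_{12}(S)$ are also the values of $S$ and $S\cup\{n\}$ in $G$. Define

$$e=v_0+v_{12}-v_1-v_2,\qquad x(S)=2|S|-m,\qquad g(S)=e(S)\,x(S).$$

We call $g(S)$ the *score* of $S$.

If $S\notin D$, the four values coincide by monotonicity, so $e(S)=0$. If $S\in D$, then $e(S)$ is $1$, $0$ or $-1$ according as neither, exactly one, or each of the identities can make $S$ win on its own. In particular,

$$|g(S)|\le m.$$

**Example 1.** Split the last player of $[q;2,2,2]$ into equal halves. For $q=6$, her only swing is $\{1,2\}$, with score $2$. For $q=5$, she has the same swing, with score $-2$. For $q=4$, her swings are $\{1\}$ and $\{2\}$, both with score $0$. These are the games with which Aziz et al. illustrate advantageous, disadvantageous and neutral splitting.

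The following lemma explains this agreement.

**Lemma 2.** *For every game and every split into two identities,*

$$\varphi'=\sum_{S\in D}p(S)\Bigl(1+\frac{g(S)}{n+1}\Bigr),\tag{1}$$

$$\beta'=\frac{2\eta}{H'},\qquad H'=2H-\sum_{S\in D}g(S)\ \ge\ H+\eta.\tag{2}$$

*Proof.* Let $d=v_{12}-v_0$, which is the indicator function of $D$. Fix $S\subseteq M$ of size $s$, and suppress the argument $S$. The marginal contributions of $n'$ and of $n''$ to $S$ add up to
$$v_1+v_2-2v_0=d-e.$$
Those of $n'$ to $S\cup\{n''\}$ and of $n''$ to $S\cup\{n'\}$ add up to
$$2v_{12}-v_1-v_2=d+e.$$
In $G'$, the Shapley–Shubik coefficients of coalitions of sizes $s$ and $s+1$ are $p\,\frac{n-s}{n+1}$ and $p\,\frac{s+1}{n+1}$. Hence $S$ contributes
$$p\,\frac{(n-s)(d-e)+(s+1)(d+e)}{n+1}=p\Bigl(d+\frac{g}{n+1}\Bigr)$$
to $\varphi'$, which proves (1). Without the coefficients, the same contributions add up to $2d$. So the two identities have $2\eta$ swings in total, and $\beta'=2\eta/H'$.

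To count the swings of the other players, define, for any $f:2^M\to\mathbb R$,
$$I(f)=\sum_{i\in M}\ \sum_{S\subseteq M\setminus\{i\}}\bigl(f(S\cup\{i\})-f(S)\bigr)=\sum_{S\subseteq M}f(S)\,x(S).$$
The second equality holds because $f(S)$ occurs $|S|$ times with a plus sign and $m-|S|$ times with a minus sign. Sorting coalitions by their members outside $M$ gives
$$H=\eta+I(v_0)+I(v_{12}),\qquad H'=2\eta+I(v_0)+I(v_1)+I(v_2)+I(v_{12}).\tag{3}$$
Therefore $2H-H'=I(e)=\sum_{S\in D}g(S)$. Finally, $I(v_1)$ and $I(v_2)$ are nonnegative by monotonicity, so $H'\ge H+\eta$. □

## 4. Splitting: Bounds of Manipulation

We now insert the estimate $|g(S)|\le m$ into Lemma 2.

### 4.1 Shapley–Shubik Index

The first theorem consists of Theorems 5 and 6 of Aziz et al. (The factor $\frac2{n+1}$ is misprinted as its reciprocal in the statement of their Theorem 6.)

**Theorem 3.** *Every split into two identities satisfies $\frac{2}{n+1}\varphi\le\varphi'\le\frac{2n}{n+1}\varphi$. Both factors are attained for every $n$.*

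*Proof.* Since $|g(S)|\le n-1$, each bracket in (1) lies between $\frac2{n+1}$ and $\frac{2n}{n+1}$.

For tightness, split the last player of $[2n;2,\dots,2]$ or of $[2n-1;2,\dots,2]$ into equal halves. Her only swing is $M$. Its score is $n-1$ in the first game and $-(n-1)$ in the second. □

### 4.2 Banzhaf Index

The same two factors work for the Banzhaf index. This implies Theorems 7 and 8 of Aziz et al., because $\frac2{n+1}\ge\frac1n$ and $\frac{2n}{n+1}$ increases to $2$.

**Theorem 4.** *Every split into two identities satisfies $\frac{2}{n+1}\beta\le\beta'\le\frac{2n}{n+1}\beta$. The upper factor is attained for every $n$.*

*Proof.* By (2), together with $|g(S)|\le m$ and $\eta\le H$, we have
$$H'\le 2H+m\eta\le(n+1)H,$$
$$nH'=mH'+H'\ge m(H+\eta)+(2H-m\eta)=(n+1)H.$$
Substituting into $\beta'=2\eta/H'$ gives the two bounds. For the equal split in $[2n;2,\dots,2]$, every player has exactly one swing both before and after the split, so $\beta=\frac1n$ and $\beta'=\frac2{n+1}$. □

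## 5. Complexity of Finding a Beneficial Split

In the computational problems, all weights and quotas are integers written in binary.

**Name**: BENEFICIAL-SPLIT
**Instance**: A weighted voting game and one of its players.
**Question**: Can this player divide her weight among several identities whose indices sum to strictly more than her original index?

There is one such problem for each index. We reduce from the following NP-hard problem (Garey & Johnson, 1979).

**Name**: SUBSET SUM
**Instance**: Positive integers $a_1,\dots,a_k$ with sum $A$, and an integer $B$ with $1\le B\le A$.
**Question**: Is there a set $J\subseteq\{1,\dots,k\}$ with $\sum_{j\in J}a_j=B$?

Lemma 2 suggests making all scores have the same sign. To this end, we add $k$ *padding players* who belong to every swing. For $r\in\{1,2\}$, let

$$G_r=\bigl[\,2(B+kA)+r;\ \ 2a_1,\dots,2a_k,\ \underbrace{2A,\dots,2A}_{k},\ 2\,\bigr].$$

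These games can be constructed in polynomial time. The manipulator is the last player, so $m=2k$.

**Lemma 5.** *The following hold for both indices. For a "no"-instance of* SUBSET SUM, *the manipulator's payoff in $G_1$ and in $G_2$ is $0$, before and after any split. For a "yes"-instance, splitting into equal halves strictly increases her payoff in $G_2$ and strictly decreases it in $G_1$.*

*Proof.* A set $S\subseteq M$ is a swing of the manipulator exactly when its weight falls short of the quota by $1$ or $2$. All weights are even, so this means $w(S)=2(B+kA)$. A set that omits a padding player weighs at most $2kA$. Thus the swings are exactly the sets made up of all padding players and a solution $J$.

If there is no solution, the manipulator is a dummy. Her whole weight never changes the value of a subset of $M$, so no part of it does. Hence all her identities are dummies too.

If there is a solution, then $D\neq\emptyset$, and each swing has $x(S)=2|J|>0$. In $G_2$ a swing needs both halves, so $e(S)=1$. In $G_1$ either half suffices, so $e(S)=-1$. Thus all swings have positive scores in $G_2$ and negative scores in $G_1$, and (1) and (2) give the claim. □

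**Theorem 6.** *For both indices,* BENEFICIAL-SPLIT *is NP-hard. This remains true if only the split into equal halves is allowed, or if fractional splits are allowed.*

*Proof.* By Lemma 5, in each of these variants the last player of $G_2$ has a beneficial split if and only if the SUBSET SUM instance has a solution. □

**Remark 7.** The padding matters. For the Banzhaf index, Aziz et al. (2011, Theorem 11) reduce from PARTITION using the game $[4A+2;8a_1,\dots,8a_k,2]$. The swings of its last player are the sets of weight $4A$, and each has $e(S)=1$ under the equal split. This family is closed under complementation in $M$, which reverses the sign of $x$. The scores therefore sum to zero, and (2) shows that the split is neutral even on "yes"-instances.

For example, in $[26;8,16,24,2]$ the swing counts change from $(2,2,6,2)$ to $(4,4,12,2,2)$, so the payoff stays at $1/6$. The published count omits the swings of weight $4A$ or $4A+1$ of the other players. Theorem 6 shows that the published statement is nevertheless correct.

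## 6. Merging and Annexation

When a set of players merges, it is replaced by one player who carries its total weight.

**Name**: BENEFICIAL-MERGE
**Instance**: A weighted voting game and a set $S$ of players.
**Question**: If $S$ merges, is the new player's index strictly larger than the sum of the original indices of the members of $S$?

**Name**: BENEFICIAL-ANNEXATION
**Instance**: A weighted voting game, a player $i$, and a set $S$ of other players.
**Question**: If $S\cup\{i\}$ merges, is the new player's index strictly larger than the original index of $i$?

A merge undoes a split, so Lemma 5 also gives Theorems 17 and 23 of Aziz et al.

**Theorem 8.** *For both indices,* BENEFICIAL-MERGE *and* BENEFICIAL-ANNEXATION *are NP-hard.*

*Proof.* Take the game obtained from $G_1$ by the equal split, and ask whether $n'$ and $n''$ should merge, or whether $n'$ should annex $n''$. Either operation produces $G_1$. By Lemma 5, on a "no"-instance the merged player has index $0$, so neither operation is beneficial. On a "yes"-instance, her index exceeds the sum of the indices of $n'$ and $n''$, and hence also the index of $n'$ alone. □

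## 7. Two Refinements

The proofs of the original bounds and hardness results are now complete. In this section we use Lemma 2 to go beyond them.

### 7.1 The Largest Loss for the Banzhaf Index

Aziz et al. bound the loss by a factor of $n$, and their Example 9 has a loss of about $\sqrt{n/(2\pi)}$. We show that this example is the worst case. Let
$$\mu=2^{-m}\sum_{S\subseteq M}|x(S)|.$$
This is the mean absolute value of a sum of $m$ independent random signs, so $\mu\le\sqrt m$ and $\mu\sim\sqrt{2m/\pi}$. Also $\mu\ge1$, since $|x(S)|+|x(S\cup\{1\})|\ge2$ whenever $1\notin S$.

**Theorem 9.** *Every split into two identities satisfies $\beta'\ge\frac{2}{2+\mu}\,\beta$. This factor is attained for every $n$.*

*Proof.* We use a special case of the correlation inequality of Harris (1960). Let $S$ be a uniformly random subset of $M$, let $f$ be nondecreasing under inclusion, and let $h$ be a nondecreasing function of $|S|$. Then
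$$\mathbb E[fh]\ge\mathbb E[f]\,\mathbb E[h].$$
Indeed, the average $F(s)$ of $f$ over sets of size $s$ is nondecreasing in $s$, as one sees by adding a random element. The inequality follows by expanding $\mathbb E[(F(s)-F(t))(h(s)-h(t))]\ge0$ for independent copies $s,t$ of $|S|$.

The functions $x+|x|$ and $x-|x|$ are nondecreasing in $|S|$, with means $\mu$ and $-\mu$. Summing over all subsets of $M$, and using (3) and the correlation inequality, we get

$$\begin{aligned}
-\sum g\ &\le\ \sum(v_{12}-v_0)\,|x|\\
&=\ \sum(v_0+v_{12})\,x-\sum v_{12}\,(x-|x|)-\sum v_0\,(x+|x|)\\
&\le\ (H-\eta)+\mu\sum v_{12}-\mu\sum v_0\\
&=\ (H-\eta)+\mu\eta\ \le\ \mu H.
\end{aligned}$$

By (2), $H'\le(2+\mu)H$, which proves the bound.

For tightness, split the last player of $[m+\lceil m/2\rceil;1,\dots,1,2m]$ into equal halves. Before the split, every subset of $M$ is her swing and all other players are dummies, so $H=\eta=2^m$. One half makes $S$ win exactly when $x(S)\ge0$. Hence $g=-|x|$ and $H'=(2+\mu)H$. □

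### 7.2 Hardness for PP

Let $a_1,\dots,a_k$ be positive integers with sum $A$, and let $B_1,B_2$ be integers between $1$ and $A-1$. Let $c_t$ be the number of sets $J$ with $\sum_{j\in J}a_j=B_t$. Building on Faliszewski and Hemaspaandra (2009), Rey and Rothe (2014; Corollary 3.2 and Lemma 3.3 of the arXiv version) show that deciding whether $c_1>c_2$ is PP-hard under many-one reductions. We turn $c_1-c_2$ into a sum of scores. For the Shapley–Shubik index, this reproves their hardness results.

**Theorem 10.** *For both indices,* BENEFICIAL-SPLIT *and* BENEFICIAL-MERGE *are PP-hard.*

*Proof.* Put $K=6A$ and $q=K\sum_{j=0}^{k+1}3^j+2A+2$. The manipulator has weight $2$, so her only integer split is into equal halves. The other $m=2k+3$ players are:

- one player of weight $K$;
- for each $j=1,\dots,k$, a pair with weights $3^jK$ and $3^jK+2a_j$;
- a last pair with weights $3^{k+1}K+2(A-B_1)$ and $3^{k+1}K+2(A-B_2)+1$.

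A swing of the manipulator has weight $q-2$ or $q-1$. The remainders of the $m$ listed weights modulo $K$ sum to less than $K$. By uniqueness of ternary expansions, a swing therefore consists of the first player and exactly one member of each pair, with remainders summing to $2A$ or $2A+1$. Parity determines which member of the last pair is used.

It follows that there are $c_1$ swings of weight $q-2$, with $e(S)=1$, and $c_2$ swings of weight $q-1$, with $e(S)=-1$. All have size $k+2$, so they have $x(S)=1$ and a common value of $p(S)$. By Lemma 2, both $\varphi'-\varphi$ and $\beta'-\beta$ have the sign of $c_1-c_2$. This proves the claim for splitting. For merging, exchange $B_1$ and $B_2$, start from the split game, and merge the two halves. □

## 8. Conclusions

The effect of a two-way split on both power indices is governed by the scores $e(S)(2|S|-n+1)$. A swing containing more than half of the other players favors the split if it needs both identities, and counts against it if either identity suffices. For swings containing fewer than half, the roles are reversed. This gives the hardness results and the exact bounds in Table 1.

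| Index | Smallest factor | Largest factor | Reference |
|---|---|---|---|
| Shapley–Shubik | $\frac{2}{n+1}$ | $\frac{2n}{n+1}$ | Theorem 3 |
| Banzhaf | $\frac{2}{2+\mu}\sim\sqrt{2\pi/n}$ | $\frac{2n}{n+1}$ | Theorems 4 and 9 |

Table 1: Extreme factors by which a two-way split can multiply a player's payoff

The proofs of Lemma 2 and of the inequalities in Theorems 3, 4 and 9 use only monotonicity, so they apply to every simple game in which a player is replaced by two who jointly act as she did. A natural next question is whether a similar formula gives the exact Banzhaf bounds for three or more identities.

## References

Aziz, H., Bachrach, Y., Elkind, E., & Paterson, M. (2011). False-name manipulations in weighted voting games. *Journal of Artificial Intelligence Research, 40*, 57–93. arXiv:1401.3869.

Aziz, H., & Paterson, M. (2009). False name manipulations in weighted voting games: Splitting, merging and annexation. In *Proceedings of AAMAS 2009*. arXiv:0905.3348.

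Bachrach, Y., & Elkind, E. (2008). Divide and conquer: False-name manipulations in weighted voting games. In *Proceedings of AAMAS 2008*.

Banzhaf, J. F. (1965). Weighted voting doesn't work: A mathematical analysis. *Rutgers Law Review, 19*, 317–343.

Dubey, P., & Shapley, L. S. (1979). Mathematical properties of the Banzhaf power index. *Mathematics of Operations Research, 4*, 99–131.

Faliszewski, P., & Hemaspaandra, L. (2009). The complexity of power-index comparison. *Theoretical Computer Science, 410*, 101–107.

Gafni, Y., Lavi, R., & Tennenholtz, M. (2021). Worst-case bounds on power vs. proportion in weighted voting games with application to false-name manipulation. *Journal of Artificial Intelligence Research, 72*, 99–135.

Garey, M. R., & Johnson, D. S. (1979). *Computers and Intractability*. W. H. Freeman.

Haller, H. (1994). Collusion properties of values. *International Journal of Game Theory, 23*, 261–281.

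Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society, 56*, 13–20.

Lasisi, R. O., & Allan, V. H. (2017). False-name manipulation in weighted voting games: Empirical and theoretical analysis. *Computational Intelligence, 33*.

Lehrer, E. (1988). An axiomatization of the Banzhaf value. *International Journal of Game Theory, 17*, 89–99.

Rey, A., & Rothe, J. (2014). False-name manipulation in weighted voting games is hard for probabilistic polynomial time. *Journal of Artificial Intelligence Research, 50*, 573–601. arXiv:1303.1691.

Segal, I. (2003). Collusion, exclusion, and inclusion in random-order bargaining. *Review of Economic Studies, 70*, 439–460.

Shapley, L. S., & Shubik, M. (1954). A method for evaluating the distribution of power in a committee system. *American Political Science Review, 48*, 787–792.
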